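\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EHF}{E_{\mathrm{HF}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{A minimum principle for the self-consistent $GW$ approximation}
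\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-consistent $GW$ approximation is usually derived from functionals that are only stationary at its solutions. We prove that at zero temperature, in any finite basis of real orbitals and at any coupling strength, it obeys a true minimum principle. The lowest energy of a $GW$ solution equals the infimum of an explicit functional that is linear in the Hamiltonian and contains no frequencies. The spectrum of the Green's function appears as a Lagrange multiplier. It follows that the lowest $GW$ energy is concave in the Hamiltonian, never exceeds the Hartree--Fock energy, and comes from a universal density-matrix functional. For every atom and molecule it decreases with the basis set and has a finite complete-basis limit.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

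The $GW$ approximation goes back to Hedin~\cite{Hedin}. When solved to full self-consistency it is conserving in the sense of Baym~\cite{Baym}, and its total energies have been computed for the electron gas~\cite{Holm} and for atoms and molecules~\cite{Stan,Caruso}. In one basic respect it has lagged behind Hartree--Fock theory. The Hartree--Fock equations come from \emph{minimizing} an energy. Hence every trial state bounds the lowest solution from above, the lowest energy is concave and continuous in the Hamiltonian, and a larger basis can only lower it. The $GW$ equations come from the functionals of Luttinger and Ward~\cite{LW} and Klein~\cite{Klein}. These are merely \emph{stationary} at a solution, which gives none of these conclusions.

Whether Green's-function methods can be based on a minimum instead of a saddle point was recorded as an open question by Nevidomskyy, S\'en\'echal and Tremblay~\cite{NST}. For $GW$, Ismail-Beigi~\cite{IB} showed that the most obvious attempt fails: on non-interacting Green's functions the Klein functional has no extremum. Giesbertz, Uimonen and van Leeuwen~\cite{GUL} vary over a restricted family of such Green's functions, which approximates the self-consistent energy but does not reproduce it. Bl\"ochl, Pruschke and Potthoff~\cite{BPP} obtain a minimum principle over density matrices, and point out that it is guaranteed only for the exact functional and still contains a saddle-point search. Lin and Lindsey~\cite{LL} found a convex structure behind the exact Luttinger--Ward functional of Euclidean lattice field theory. Closest in spirit to our result is the recent work of Giuli et al.~\cite{Giuli}, who obtain a different approximation, dynamical mean-field theory, from a variational ansatz with infinitely many auxiliary orbitals. On the rigorous side, Canc\`es, Gontier and Stoltz~\cite{CGS} solved the partially self-consistent $GW^0$ equations at small coupling. To our knowledge, the following problem has remained open.

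\medskip
\noindent\fbox{\parbox{0.98\textwidth}{\textbf{Minimum-principle problem for $GW$:} Find an explicit set of trial states, independent of the Hamiltonian, and an explicit energy on it, whose infimum is the lowest energy of a self-consistent $GW$ solution at every coupling strength.}}
\medskip

To state the answer, let $\hh=\R^M$ be the span of finitely many real spin orbitals. The Hamiltonian is given by a symmetric one-body matrix $h$ and a pair interaction $v=\sum_r L_r\otimes L_r$ with finitely many symmetric matrices $L_r$. Every positive definite pair potential, the Coulomb potential in particular, has this form. The Hartree--Fock energy of a density matrix $0\le\gamma\le1$ is
\[
\EHF(\gamma)=\Tr h\gamma+\frac12\sum_r\big[(\Tr L_r\gamma)^2-\Tr L_r\gamma L_r\gamma\big].
\]

A \emph{frame} consists of a real Hilbert space $\cK=\cK_+\oplus\cK_-$, an isometry $j:\hh\to\cK$, and two orthogonal projections $P_\pm$ with $jj^*+P_++P_-=1$. Let $\Gamma_\pm$ be the projections onto $\cK_\pm$ and read $L_r$ as a vector in $\hh\otimes\hh$. A frame determines
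\begin{equation}\label{eq:frame}
a_\pm=j^*\Gamma_\pm,\qquad \gamma=a_-a_-^*,\qquad Q_\pm=\Gamma_\pm P_\mp\Gamma_\pm,\qquad \ell_r=(a_+^*\otimes a_-^*)L_r\in\cK_+\otimes\cK_- .
\end{equation}
A \emph{trial state} is a frame of any finite dimension, together with a matrix $n\ge0$ on $\cK_+\otimes\cK_-$ whose partial traces $n_\pm$, acting on $\cK_\pm$, satisfy
\begin{equation}\label{eq:constraint}
n_+\le Q_+,\qquad n_-\le Q_- .
\end{equation}
Its energy is
\begin{equation}\label{eq:functional}
\cE=\EHF(\gamma)-\sum_r\ip{\ell_r}{\theta(n)\ell_r},\qquad \theta(x)=\sqrt{x(1+x)}-x .
\end{equation}
The $GW$ solutions $G$, their density matrices $\gamma_G$ and their Galitskii--Migdal energies $E[G]$ are defined in Section~\ref{sec:setting}. Our main result is the following.

\medskip
\noindent\fbox{\parbox{0.98\textwidth}{
\begin{theorem}\label{th:main}
For every $h$, every $v$ as above and every $0<N<M$,
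\[
\inf\{\cE\mid \text{trial states with }\Tr\gamma=N\}
=\min\{E[G]\mid G\text{ a $GW$ solution with }\Tr\gamma_G=N\},
\]
where the solutions may have any chemical potential. More generally, let $\cV$ be a linear space of symmetric matrices, let $0<\gamma_0<1$, and put $\cA=\{\gamma\mid\Tr w(\gamma-\gamma_0)=0\text{ for all }w\in\cV\}$. Then
\[
\inf\{\cE\mid\gamma\in\cA\}
=\min\{E[G]\mid G\text{ a $GW$ solution with multiplier }w\in\cV,\ \gamma_G\in\cA\}.
\]
In particular, the sets on the right are non-empty and the minima are attained.
\end{theorem}}}
\medskip

One should think of $\cK_+$ and $\cK_-$ as particle and hole states, and of $P_+$ and $P_-$ as an initially empty and an initially filled reservoir. The second term of Eq.~\eqref{eq:functional} is the energy gained by particle--hole pairs with occupation matrix $n$ when they are treated as bosons, as in Sawada's form of the random-phase approximation~\cite{Sawada}. The new ingredient is the constraint~\eqref{eq:constraint}, which lets a pair be excited only to the extent that its two members are entangled with the reservoirs. Its two Lagrange multipliers will turn out to be the addition and removal energies of the Green's function. They are positive because the constraint is an inequality, and this makes the solution causal.

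Section~\ref{sec:setting} states the $GW$ equations and puts them in operator form. Section~\ref{sec:trial} gives two operations on trial states. Section~\ref{sec:upper} approximates any solution by trial states, and Section~\ref{sec:lower} constructs a solution that lies below all trial states. Section~\ref{sec:conclusions} completes the proof of Theorem~\ref{th:main} and derives its consequences. Appendix~\ref{app:bound} contains a lower bound for Coulomb systems that is uniform in the basis.

\section{Finite-basis setting}
\label{sec:setting}

Hilbert spaces are real and separable, and are complexified when a non-real number $z$ occurs. Operators on $\cK_\pm$ are extended by zero to $\cK$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Constants $c$ may change from line to line. Unless stated otherwise they depend only on $h$, the $L_r$ and $\gamma_0$, and never on the frame. The gradient of $\EHF$ is the Fock matrix
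\[
F=F(\gamma)=h+\sum_r\big[L_r\Tr L_r\gamma-L_r\gamma L_r\big].
\]

A \emph{Green's function} $G$ is a pair of measures $A_\pm$ on $[0,\infty)$ with values in the real positive semidefinite $M\times M$ matrices, with finite first moments, and with total masses that add up to the identity. They are the addition and removal spectra, measured from the chemical potential. For $\tau\ge0$ and $z\notin\R$ we set
\begin{equation}\label{eq:G}
G_\pm(\tau)=\int e^{-\tau\epsilon}\dd A_\pm(\epsilon),\qquad
G(z)=\int\frac{\dd A_+(\epsilon)}{z-\epsilon}+\int\frac{\dd A_-(\epsilon)}{z+\epsilon},\qquad \gamma_G=G_-(0).
\end{equation}
The polarization bubble, in imaginary time and at imaginary frequency $i\nu$ with $\nu>0$, is
\[
\Pi_{rs}(\tau)=\Tr L_rG_+(\tau)L_sG_-(\tau)=\int e^{-\tau\omega}\dd\pi_{rs}(\omega),\qquad
\hat\Pi(\nu)=\int\frac{2\omega}{\omega^2+\nu^2}\dd\pi(\omega).
\]
Here $\pi$ is a positive matrix measure with finite first moment, so $0\le\hat\Pi(\nu)=O(\nu^{-2})$. The screened interaction is $\sum_{r,s}[(1+\hat\Pi)^{-1}]_{rs}L_r\otimes L_s$. Its retarded part and the correlation self-energy are given by
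\begin{equation}\label{eq:B-Sigma}
B(\tau)=\frac1\pi\int_0^\infty\cos(\nu\tau)\,\frac{\hat\Pi(\nu)}{1+\hat\Pi(\nu)}\dd\nu,\qquad
\Sigma_\pm(\tau)=\sum_{r,s}B_{rs}(\tau)L_rG_\pm(\tau)L_s .
\end{equation}
Lemma~\ref{lem:rpa} will show that $\Sigma_\pm$ are Laplace transforms of finite positive matrix measures. These define $\Sigma(z)$ as in Eq.~\eqref{eq:G}.

\begin{definition}\label{def:solution}
A Green's function is a \emph{$GW$ solution with multiplier $w$} if $\Pi(\tau)\to0$ as $\tau\to\infty$ and
\begin{equation}\label{eq:dyson}
G(z)=\big(z-F(\gamma_G)-w-\Sigma(z)\big)^{-1}\quad\text{for all }z\notin\R .
\end{equation}
If $w=-\mu1$, then $\mu$ is its chemical potential. The energy of a Green's function is
\begin{equation}\label{eq:GM}
E[G]=\EHF(\gamma_G)+\tfrac12\Tr\big[B(0)-\Pi(0)\big].
\end{equation}
\end{definition}

The condition $\Pi(\tau)\to0$ excludes an atom of $\pi$ at zero frequency, which $\hat\Pi$ would not see. It is automatic unless both $A_+$ and $A_-$ have an atom at $0$, and no gap is assumed. By Parseval's identity the last term in Eq.~\eqref{eq:GM} equals $-\int_0^\infty\Tr\Sigma_+G_-\dd\tau$ for a solution, so $E[G]$ is the usual Galitskii--Migdal energy~\cite{GM}.

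A \emph{realization} of $G$ consists of self-adjoint operators $\Lambda_\pm\ge0$ on Hilbert spaces $\cK_\pm$ and maps $a_\pm:\cK_\pm\to\hh$ with $G_\pm(\tau)=a_\pm e^{-\tau\Lambda_\pm}a_\pm^*$. One always exists: take $\cK_\pm=L^2(\mathrm{d}A_\pm)$, let $\Lambda_\pm$ multiply by $\epsilon$, and let $a_\pm^*$ embed the constants. With $\ell_r$ as in Eq.~\eqref{eq:frame},
\[
\Pi_{rs}(\tau)=\ip{\ell_r}{e^{-\tau\Delta}\ell_s},\qquad \Delta=\Lambda_+\otimes1+1\otimes\Lambda_- .
\]
We have $\ell_r\in\dom\Delta^{1/2}$, and $\Pi(\tau)\to0$ means that all $\ell_r$ lie in $\cP=(\ker\Delta)^\perp$. Assume this, and define on $\cP$
\[
\Omega=\Big(\Delta^2+2\sum_r\proj{\Delta^{1/2}\ell_r}\Big)^{1/2},\qquad Z=\Delta^{1/2}\Omega^{-1/2},\qquad \alpha_r=Z^*\ell_r .
\]
The operator $\Omega$ is injective and has the domain of $\Delta$. Since the square root is operator monotone, $\Omega\ge\Delta$, so $Z$ extends to a contraction. For $u$ whose $\Delta$-spectral support is compact in $(0,\infty)$, put
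\[
Yu=\tfrac12\big(Z^*u-\Omega^{1/2}\Delta^{-1/2}u\big).
\]
On $\ker\Delta$ we set $Z=1$ and $Y=0$. Finally, on $\cB_\pm=\cK_\pm\otimes\cP$ and $\hh\oplus\cB_+\oplus\cB_-$ we define
\begin{equation}\label{eq:Hprime}
D_\pm=\Lambda_\pm\otimes1+1\otimes\Omega,\quad
U_\pm f=\sum_r a_\pm^*L_rf\otimes\alpha_r,\quad
H'=\begin{pmatrix}F+w&U_+^*&-U_-^*\\U_+&D_+&0\\-U_-&0&-D_-\end{pmatrix}.
\end{equation}
The next lemma combines the standard diagonalization of the random-phase approximation with the standard linearization of a self-energy (see, e.g., \cite{Sawada,BB}).

\begin{lemma}\label{lem:rpa}
We have $B_{rs}(\tau)=\ip{\alpha_r}{e^{-\tau\Omega}\alpha_s}$ and $\Sigma_\pm(\tau)=U_\pm^*e^{-\tau D_\pm}U_\pm$. The right-hand side of Eq.~\eqref{eq:dyson} is the $\hh$-block of $(z-H')^{-1}$. Wherever $Y$ is defined,
\begin{equation}\label{eq:Y}
Z(Z^*-2Y)u=u,\qquad \Omega Yu+Y\Delta u=-\sum_r\ip{\ell_r}{u}\,\alpha_r .
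\end{equation}
\end{lemma}

\begin{proof}
For $u\in\cP\cap\dom\Delta^{1/2}$ we have $\Omega^{1/2}Z^*u=\Delta^{1/2}u$. The resolvent formula for a finite-rank perturbation therefore gives
\[
\ip{\alpha_r}{2\Omega(\Omega^2+\nu^2)^{-1}\alpha_s}
=2\ip{\Delta^{1/2}\ell_r}{(\Omega^2+\nu^2)^{-1}\Delta^{1/2}\ell_s}
=\big[\hat\Pi(1+\hat\Pi)^{-1}\big]_{rs}.
\]
Fourier inversion yields the formula for $B$, and hence that for $\Sigma_\pm$. The claim about $H'$ is the Schur complement formula.

Both identities in Eq.~\eqref{eq:Y} are trivial on $\ker\Delta$, and the first is immediate on $\cP$. For the second, put $u'=\Delta^{-1/2}u\in\dom\Omega^2$. Then $2\Omega^{1/2}Yu=(\Delta-\Omega)u'$, so
\[
2\Omega^{1/2}(\Omega Yu+Y\Delta u)=(\Delta^2-\Omega^2)u'=-2\sum_r\ip{\ell_r}{u}\,\Omega^{1/2}\alpha_r .
\]
The claim follows since $\Omega$ is injective.
\end{proof}

\section{Operations on trial states}
\label{sec:trial}

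We record some elementary facts. The formula
\[
\theta(x)=\frac1\pi\int_0^1\frac{x}{x+s}\sqrt{\frac{1-s}{s}}\dd s
\]
shows that $\theta$ is operator monotone. Also $0\le\theta(x)\le\min\{\frac12,\sqrt x\}$. For a matrix $C>0$ let
\[
\mathsf n(C)=\tfrac14(C+C^{-1}-2)\ge0 .
\]
The map $C\mapsto\mathsf n(C)$ is a bijection from $\{0<C\le1\}$ to $\{n\ge0\}$, with inverse $C=1-2\theta(n)$. Lastly, if $K_\pm$ are contractions on $\cK_\pm$, the singular value decomposition gives
\begin{equation}\label{eq:schmidt}
(K_+\otimes K_-)\ell_r=\sum_i s_i\,y_i\otimes x_i,\qquad s_i\ge0,\quad\sum_is_i\le\|L_r\|_1,
\end{equation}
with unit vectors $y_i\in\ran K_+$ and $x_i\in\ran K_-$.

\begin{example}\label{ex:HF}
Given $0\le\gamma\le1$, take $\cK_\pm=\hh$, $j=(\sqrt{1-\gamma},\sqrt\gamma)$, $P_-=0$ and $n=0$. This is a trial state with density matrix $\gamma$ and energy $\EHF(\gamma)$.
\end{example}

\begin{example}
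Let $\cK$ have the orthonormal basis $e_1,e_2,u_+,u_-$, where $e_1,e_2$ span $\hh$ and $P_\pm=\proj{u_\pm}$. Let $\cK_-$ be spanned by $x=\sqrt{1-s}\,e_1+\sqrt s\,u_+$ and $\sqrt s\,e_2+\sqrt{1-s}\,u_-$, and put $y=\sqrt{1-s}\,e_2-\sqrt s\,u_-$. Then $n=s\proj{y\otimes x}$ saturates Eq.~\eqref{eq:constraint}, $\gamma=\operatorname{diag}(1-s,s)$, and
\[
\cE=\EHF(\gamma)-(1-s)^2\theta(s)\sum_r(L_r)_{12}^2 .
\]
A gain of order $\sqrt s$ competes with a cost of order $s$, as in second-order perturbation theory.
\end{example}

The first operation mixes in uncorrelated orbitals. It moves the density matrix and loosens the constraint.

\begin{lemma}\label{lem:mix}
Take a frame, an orthogonal projection $q$ on $\hh$, and $0\le s\le1$. There is a frame on $\cK\oplus\hh$ with $\cK'_\pm\supset\cK_\pm$, such that $a'_\pm=\sqrt{1-s}\,a_\pm$ on $\cK_\pm$ and
\[
\gamma'=(1-s)\gamma+sq,\qquad Q'_+=Q_++s\,a_+^*qa_+,\qquad Q'_-=Q_-+s\,a_-^*(1-q)a_- .
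\]
Consequently, for any $0\le\gamma_1\le1$ and $0\le s<1$, a trial state can be changed into one with density matrix $(1-s)\gamma+s\gamma_1$ at an energy cost of at most $cs$.
\end{lemma}

\begin{proof}
Put $\Gamma'_-=\Gamma_-\oplus q$, $j'=(\sqrt{1-s}\,j,\sqrt s)$ and $k=(\sqrt s\,j,-\sqrt{1-s})$. Set $P'_+=P_++k(1-q)k^*$ and $P'_-=P_-+kqk^*$. This is a frame. The formulas follow from $\Gamma'_+kq=(\sqrt s\,a_+^*q,0)$ and $\Gamma'_-k(1-q)=(\sqrt s\,a_-^*(1-q),0)$.

Extending $n$ by zero preserves Eq.~\eqref{eq:constraint} and multiplies the second term of Eq.~\eqref{eq:functional} by $(1-s)^2$. Since $\gamma_1$ is a finite convex combination of projections, iteration gives the last claim.
\end{proof}

The second operation removes a small violation of the constraint, at a cost that does not depend on the dimension.

\begin{lemma}\label{lem:repair}
Take a finite-dimensional frame and $n\ge0$ with $n_\pm\le Q_\pm+\eta^2$, where $0<\eta\le1$. There is a trial state with the same frame whose energy exceeds the value of Eq.~\eqref{eq:functional} at $n$ by at most $c\eta^{1/4}$.
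\end{lemma}

\begin{proof}
Let $\chi_\pm$ be the spectral projection of $Q_\pm$ for $(\eta,1]$. Put $K=(1+\eta)^{-1/2}\chi_+\otimes\chi_-$ and $n'=KnK$. Then
\[
n'_\pm\le(1+\eta)^{-1}\chi_\pm(Q_\pm+\eta^2)\chi_\pm\le Q_\pm .
\]
Hansen's inequality~\cite{Hansen} states that $K^*f(n)K\le f(K^*nK)$ for a contraction $K$ and an operator monotone $f$ on $[0,\infty)$ with $f(0)=0$. Hence $\ip{\ell_r}{\theta(n')\ell_r}\ge\|\theta(n)^{1/2}K\ell_r\|^2$.

Now apply Eq.~\eqref{eq:schmidt} to the two terms of $1-\chi_+\otimes\chi_-=(1-\chi_+)\otimes1+\chi_+\otimes(1-\chi_-)$. Each product $u=y\otimes x$ that occurs has $\chi_+y=0$ or $\chi_-x=0$. Thus $\ip{u}{nu}\le2\eta$, and $\ip{u}{\theta(n)u}\le\sqrt{2\eta}$. It follows that $\|\theta(n)^{1/2}(1-K)\ell_r\|\le c\eta^{1/4}$, which proves the claim.
\end{proof}

\section{Trial states from \texorpdfstring{$GW$}{GW} solutions}
\label{sec:upper}

Every solution carries an infinite-dimensional frame in which the constraint holds because of the Dyson equation. We construct this frame and then truncate it.

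\begin{theorem}\label{th:upper}
Let $G$ be a $GW$ solution with any multiplier, and let $\eps>0$. There is a trial state with $\|\gamma-\gamma_G\|\le\eps$ and $\cE\le E[G]+\eps$.
\end{theorem}

\begin{proof}
\emph{Step 1: the frame.} Take a realization of $G$. Put $\cK=\cK_+\oplus\cK_-$, $j=(a_+^*,a_-^*)$ and $H=\Lambda_+\oplus(-\Lambda_-)$. Then $j$ is an isometry and $G(z)=j^*(z-H)^{-1}j$. By Eq.~\eqref{eq:dyson} and Lemma~\ref{lem:rpa}, the map $\varphi(H')f\mapsto\varphi(H)jf$, for $f\in\hh$ and bounded Borel functions $\varphi$, extends linearly to an isometry. Extend it by zero to a partial isometry
\[
J=(j,R_+,R_-):\hh\oplus\cB_+\oplus\cB_-\to\cK .
\]
It satisfies $J^*H\subset H'J^*$.

The initial space of $J$ reduces $H'$ and contains $\hh+H'\hh$. The operator $H'_0=0\oplus D_+\oplus(-D_-)$ differs from $H'$ by a symmetric operator with range in $\hh+H'\hh$, so the initial space reduces $H'_0$ too. Since $D_\pm$ are injective, $\hh$ and $\cB_\pm$ are spectral subspaces of $H_0'$. Therefore $j$, $R_+$ and $R_-$ have mutually orthogonal ranges.

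Let $P_+$ project onto the closure of $\ran R_+$, and put $P_-=1-jj^*-P_+$. This defines a frame with $R_\pm R_\pm^*\le P_\pm$. Let $T_\pm$ be the restriction of $R_\mp^*$ to $\cK_\pm$. Then
\begin{equation}\label{eq:sylvester}
T_\pm^*T_\pm\le Q_\pm,\qquad D_\mp T_\pm+T_\pm\Lambda_\pm=-U_\mp a_\pm\quad\text{on }\dom\Lambda_\pm ,
\end{equation}
where the second relation is the $\cB_\mp$-component of $J^*H\subset H'J^*$.

\emph{Step 2: $T_+$ and $T_-$ are the same tensor.} Let $y\in\cK_+$ and $x\in\cK_-$ have $\Lambda_\pm$-spectral supports in $\{0\}\cup[b,1/b]$ for some $b>0$. Such vectors are dense. We claim that
\begin{equation}\label{eq:T-Y}
Y(y\otimes x)=(\langle y|\otimes1)T_-x=(\langle x|\otimes1)T_+y .
\end{equation}
Let $\tilde Y(y,x)$ denote any of the three expressions. By Eqs.~\eqref{eq:Y} and~\eqref{eq:sylvester},
\[
\frac{\mathrm d}{\mathrm d\tau}\,e^{-\tau\Omega}\,\tilde Y(e^{-\tau\Lambda_+}y,e^{-\tau\Lambda_-}x)
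=\sum_r\ip{\ell_r}{e^{-\tau\Delta}(y\otimes x)}\,e^{-\tau\Omega}\alpha_r .
\]
The differentiated function tends to $0$ as $\tau\to\infty$, because the vector $\tilde Y(\cdots)$ converges and $e^{-\tau\Omega}\to0$ strongly. Integration proves Eq.~\eqref{eq:T-Y}. Its right-hand sides are continuous in $(y,x)$, so we use it to define $Y$ on the whole algebraic tensor product. The identity $Z(Z^*-2Y)u=u$ persists there by continuity.

\emph{Step 3: a finite-dimensional frame.} We discretize the angle between two projections (cf.~\cite{Halmos}). Put $I=\Gamma_+-\Gamma_-$, $I'=1-2P_-$ and $V=II'$. Then $V$ is orthogonal and $IVI=V^*$. Choose a Borel map $\varphi$ of the unit circle to itself that has finite range, commutes with complex conjugation and is uniformly close to the identity. Then $I''=I\varphi(V)$ is a real symmetric involution close to $I'$ in norm, and $I,I''$ generate a finite-dimensional algebra. The orthogonal factor $O$ in the polar decomposition of $1+I''I'$ satisfies $I''=OI'O^*$, and $\|O-1\|$ is as small as we like.

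Let $\cK'$ be the subspace that this algebra generates from $Oj\hh$. It is finite-dimensional and invariant under $\Gamma_\pm$, $OP_-O^*$ and $Ojj^*O^*$, hence also under $OP_+O^*$. So $(Oj,OP_\pm O^*)$ restricts to a frame on $\cK'=\cK'_+\oplus\cK'_-$. As $O\to1$, its data satisfy $\gamma'\to\gamma_G$ and $\ell'_r\to\ell_r$.

\emph{Step 4: the occupation matrix.} Let $C\le1$ be the compression of $ZZ^*$ to $\cK'_+\otimes\cK'_-$. For $u,u'$ in this space,
\[
\ip{u}{u'}=\ip{(Z^*-2Y)u}{Z^*u'}\le\|(Z^*-2Y)u\|\,\ip{u'}{Cu'}^{1/2}.
\]
Hence $C>0$ and $\ip{u}{C^{-1}u}\le\|(Z^*-2Y)u\|^2$. For $n=\mathsf n(C)$ this gives
\[
4\ip{u}{nu}\le\|Z^*u\|^2+\|(Z^*-2Y)u\|^2-2\ip{(Z^*-2Y)u}{Z^*u}=4\|Yu\|^2 .
\]
Take partial traces and use Eqs.~\eqref{eq:T-Y} and~\eqref{eq:sylvester}. For unit vectors $x\in\cK'_\pm$ we get
\[
\ip{x}{n_\pm x}\le\|T_\pm x\|^2\le\ip{x}{Q_\pm x}\le\ip{x}{Q'_\pm x}+2\|O-1\| .
\]
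Since $-\theta(n)=\frac12(C-1)$, the value of Eq.~\eqref{eq:functional} is $\EHF(\gamma')+\frac12\sum_r(\|Z^*\ell'_r\|^2-\|\ell'_r\|^2)$. By Lemma~\ref{lem:rpa} it tends to $E[G]$ as $O\to1$. Lemma~\ref{lem:repair} finishes the proof.
\end{proof}

\section{\texorpdfstring{$GW$}{GW} solutions from Lagrange multipliers}
\label{sec:lower}

Fix $\cV$, $\gamma_0$ and $\cA$ as in Theorem~\ref{th:main}, and let $e=\inf\{\cE\mid\gamma\in\cA\}$. This is finite by Example~\ref{ex:HF} and $\theta\le\frac12$. To obtain multipliers we replace the constraints by penalties. We also couple the system weakly to a bath with continuous spectrum. Its role is to let the Euler--Lagrange equations determine the whole Green's function.

Let $\lambda\ge1$ and $\delta=\lambda^{-1/16}$. On $\cB_0=L^2([1,2];\hh)$ let $D_0$ multiply by the variable $\omega$, and for $f\in\hh$ let $U_0f$ be the constant function $\delta f$. For a finite-dimensional frame, a matrix $C>0$ on $\cK_+\otimes\cK_-$, $n=\mathsf n(C)$, and linear maps $t_\pm:\cK_\pm\to\cB_0$, define
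\begin{equation}\label{eq:penalized}
\begin{aligned}
\cE_\lambda={}&\EHF(\gamma)+\frac12\sum_r\ip{\ell_r}{(C-1)\ell_r}
+\sum_\pm\Tr\big(t_\pm^*D_0t_\pm+2t_\pm^*U_0a_\pm\big)\\
&+\frac\lambda2\sum_\pm\big\|[n_\pm+t_\pm^*t_\pm-Q_\pm]^+\big\|_2^2
+\frac\lambda2\big\|p_\cV(\gamma-\gamma_0)\big\|_2^2 .
\end{aligned}
\end{equation}
Here $[X]^+$ is the positive part of $X$, and $p_\cV$ is the orthogonal projection onto $\cV$. The function $X\mapsto\frac12\|[X]^+\|_2^2$ is convex and increasing, and its gradient $[X]^+$ is $1$-Lipschitz in $\|\cdot\|_2$. The second term of $\cE_\lambda$ is at least $-c$, and the third is at least $-\delta^2M$. The choice $C=1-2\theta(n)$, $t_\pm=0$ shows that $\inf\cE_\lambda\le e$.

For fixed spaces $\cK_\pm$, the functional has a minimizer. Indeed, the frames form a compact set, and $C$, $C^{-1}$ and $t_\pm$ are bounded on sublevel sets. On such sets $\cE_\lambda$ is Lipschitz, and it is convex, hence weakly lower semicontinuous, in $t_\pm$. For each $\lambda$ we choose the spaces $\cK_\pm$ and a minimizer for them such that
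\begin{equation}\label{eq:near}
\cE_\lambda\le\inf\cE_\lambda+\lambda^{-1},
\end{equation}
where the infimum runs over all dimensions. Everything below refers to this minimizer. Its multipliers are
\[
\Lambda_\pm=\lambda[n_\pm+t_\pm^*t_\pm-Q_\pm]^+\ge0,\qquad w=\lambda p_\cV(\gamma-\gamma_0)\in\cV .
\]
Let $G_\lambda$ be the Green's function realized by $(\Lambda_\pm,a_\pm)$, and put $H=\Lambda_+-\Lambda_-$. We use the notation of Section~\ref{sec:setting} for this realization.

\begin{lemma}\label{lem:EL}
The minimizer satisfies $(t_\pm x)(\omega)=-\delta\,a_\pm(\omega+\Lambda_\pm)^{-1}x$ and
\begin{equation}\label{eq:riccati}
C\Big(\Delta+2\sum_r\proj{\ell_r}\Big)C=\Delta .
\end{equation}
All $\ell_r$ lie in $\cP$. This space reduces $C$, and on it $C=ZZ^*$ and $n=Y^*Y$. The first two terms of Eq.~\eqref{eq:penalized} add up to $E[G_\lambda]$.
\end{lemma}

\begin{proof}
Variation of $t_\pm$ gives $D_0t_\pm+t_\pm\Lambda_\pm=-U_0a_\pm$, which is the first claim. Variation of $C$ gives $\frac12\sum_r\proj{\ell_r}+\frac14(\Delta-C^{-1}\Delta C^{-1})=0$, which is Eq.~\eqref{eq:riccati}. If $\Delta u=0$, this equation shows that $Cu$ lies in $\ker\Delta$ and is orthogonal to all $\ell_r$. Since $C$ is invertible, $C\ker\Delta=\ker\Delta$ and $\ell_r\in\cP$. On $\cP$, Eq.~\eqref{eq:riccati} reads $(\Delta^{1/2}C^{-1}\Delta^{1/2})^2=\Omega^2$, so $C=ZZ^*$. There $Y=\frac12(Z^*-Z^{-1})$, which gives $Y^*Y=\mathsf n(C)$. The last claim follows from Lemma~\ref{lem:rpa}.
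\end{proof}

We now \emph{define} $T_\pm:\cK_\pm\to\cB_\mp$ by Eq.~\eqref{eq:T-Y}, and attach the bath by setting
\[
\tilde T_\pm=(T_\pm,t_\pm),\qquad\tilde U_\pm=(U_\pm,U_0),\qquad\tilde D_\pm=D_\pm\oplus D_0\quad\text{on}\quad\tilde\cB_\pm=\cB_\pm\oplus\cB_0 .
\]
Equation~\eqref{eq:Y} and Lemma~\ref{lem:EL} give
\begin{equation}\label{eq:sylvester2}
\tilde D_\mp\tilde T_\pm+\tilde T_\pm\Lambda_\pm=-\tilde U_\mp a_\pm,\qquad
n_\pm+t_\pm^*t_\pm=\tilde T_\pm^*\tilde T_\pm+n^0_\pm .
\end{equation}
Here $n^0\ge0$ is the part of $n$ on $\ker\Delta=\ker\Lambda_+\otimes\ker\Lambda_-$, so $n^0_\pm$ is supported on $\ker\Lambda_\pm$. Since $\|\alpha_r\|\le\|\ell_r\|$, we also have $\|\tilde U_\pm\|\le c$. It remains to vary the frame.

\begin{lemma}\label{lem:frame}
Let $m=(F+w)a_-+\tilde U_+^*\tilde T_-+\tilde U_-^*\tilde T_+$, a map from $\cK$ to $\hh$. Then
\[
P_-HP_+=0,\qquad P_\pm m^*=\pm P_\pm\Gamma_\mp Hj .
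\]
\end{lemma}

\begin{proof}
Keep $\cK_\pm$, $C$ and $t_\pm$ fixed, and rotate $(j,P_\pm)$ with an antisymmetric generator $X$. The derivatives are $\dot a_\pm^*=\Gamma_\pm Xj$ and $\dot P_\pm=[X,P_\pm]$. Since $(C-1)\ell_r=2Y^*\alpha_r$, the second term of Eq.~\eqref{eq:penalized} has the derivative
\[
2\sum_r\ip{Y\dot\ell_r}{\alpha_r}=2\sum_\pm\Tr\dot a_\pm^*U_\mp^*T_\pm .
\]
Together with the first, third and last terms this gives $2\Tr Xjm$. The fourth term contributes $-2\Tr X(P_+\Lambda_-+P_-\Lambda_+)$. Hence $\Xi=jm-P_+\Lambda_--P_-\Lambda_+$ is symmetric. The claims are the identities $P_-\Xi P_+=P_-\Xi^*P_+$ and $P_\pm\Xi j=P_\pm\Xi^*j$.
\end{proof}

Next we bound the multipliers. For $w$ we use that $\gamma_0$ is an interior point, as in the proofs of $v$-representability in~\cite{CCR,Sutter}.

\begin{lemma}\label{lem:bounds}
We have $\|w\|\le c$, $\ \Tr a_\pm\Lambda_\pm a_\pm^*\le c$ and $\|\Lambda_\pm\|\le c\lambda^{1/4}$.
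\end{lemma}

\begin{proof}
Change the frame as in Lemma~\ref{lem:mix}, and extend $C$ by the identity and $t_\pm$ by zero. The second term of Eq.~\eqref{eq:penalized} is multiplied by $(1-s)^2$ and is at least $-c$, and $\|t_\pm\|_2\le c$ by Lemma~\ref{lem:EL}. So the first three terms grow by at most $cs$. Expanding the penalties and using Eq.~\eqref{eq:near}, we find
\[
-\lambda^{-1}\le cs+c\lambda s^2+s\Tr w(q-\gamma)-s\Tr\big[q\,a_+\Lambda_+a_+^*+(1-q)\,a_-\Lambda_-a_-^*\big].
\]
Put $s=1/\lambda$ and note that $\Tr w(\gamma-\gamma_0)\ge0$. For every projection $q$ this yields
\[
0\le\Tr\big[q\,a_+\Lambda_+a_+^*+(1-q)\,a_-\Lambda_-a_-^*\big]\le c+\Tr w(q-\gamma_0).
\]
If $q$ is the negative spectral projection of $w$, then $\Tr w(q-\gamma_0)\le-\|w\|_1/c$, because $0<\gamma_0<1$. This proves the first bound. The choices $q=1$ and $q=0$ then prove the second.

Let $x$ be a unit eigenvector of $\Lambda_\pm$ with eigenvalue $\epsilon>0$. The second bound gives $\|a_\pm x\|^2\le c/\epsilon$. By the definition of $\Lambda_\pm$ and Eq.~\eqref{eq:sylvester2},
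\[
\epsilon/\lambda\le\|\tilde T_\pm x\|^2=\|(\tilde D_\mp+\epsilon)^{-1}\tilde U_\mp a_\pm x\|^2\le c/\epsilon^3 .
\]
This is the third bound.
\end{proof}

Let $\tilde H'$ be the matrix $H'$ of Eq.~\eqref{eq:Hprime} built from $\tilde U_\pm$ and $\tilde D_\pm$, and let $G'_\lambda(z)$ be the $\hh$-block of $(z-\tilde H')^{-1}$. The central step is an approximate Dyson equation.

\begin{lemma}\label{lem:dyson}
For every $z\notin\R$, we have $G_\lambda(z)-G'_\lambda(z)\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By the definition of $\Lambda_\pm$, Eq.~\eqref{eq:sylvester2} and Lemma~\ref{lem:bounds}, there is $\eta\le c\lambda^{-3/8}$ with
\begin{equation}\label{eq:dominate}
\|\tilde T_\pm x\|^2\le\|P_\mp x\|^2+\eta^2\|x\|^2\qquad(x\in\cK_\pm).
\end{equation}
So $(P_\mp x,\eta x)\mapsto\tilde T_\pm x$ extends to a contraction on $\ran P_\mp\oplus\cK_\pm$, as in Douglas' lemma~\cite{Douglas}. Let $R_\mp$ be the adjoint of its first component. We obtain contractions
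\[
R_\pm:\tilde\cB_\pm\to\ran P_\pm,\qquad\|\Gamma_\mp R_\pm-\tilde T_\mp^*\|\le\eta .
\]
Then $J=(j,R_+,R_-)$ is a contraction. We study its defect $\cR=HJ-J\tilde H'$.

Write $\approx$ for equality up to an operator of norm at most $c\lambda^{-1/8}$. The norms of $H$, $\tilde D_\pm$, $\tilde H'$ and $\cR$ are at most $c\lambda^{1/4}$, because $\|\Omega\|\le\|\Delta\|+c$. So errors of size $\eta$ remain negligible after multiplication by one of these operators. We claim that
\begin{equation}\label{eq:defect}
P_+\Gamma_-\cR\approx0,\qquad P_-\Gamma_+\cR\approx0 ,
\end{equation}
and check this on each of the three summands.

On $\tilde\cB_+$ we have $\cR=HR_+-j\tilde U_+^*-R_+\tilde D_+$. By Eq.~\eqref{eq:sylvester2},
\[
\Gamma_-\cR\approx-\Lambda_-\tilde T_-^*-a_-^*\tilde U_+^*-\tilde T_-^*\tilde D_+=0 .
\]
Moreover $P_-\cR=P_-HP_+R_+=0$ by Lemma~\ref{lem:frame}, so $P_-\Gamma_+\cR=-P_-\Gamma_-\cR\approx0$.

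On $\tilde\cB_-$ we have $\cR=HR_-+j\tilde U_-^*+R_-\tilde D_-$. In the same way $\Gamma_+\cR\approx0$ and $P_+\cR=0$, which again gives both claims.

On $\hh$ we have $\cR=Hj-k$, where $k=j(F+w)+R_+\tilde U_+-R_-\tilde U_-$. Also
\[
m^*\approx\Gamma_-\big(j(F+w)+R_+\tilde U_+\big)+\Gamma_+R_-\tilde U_- .
\]
Since $P_+R_-=0$, $P_-R_+=0$ and $P_-j=0$, this implies $P_\pm m^*\approx\pm P_\pm\Gamma_\mp k$. Comparison with Lemma~\ref{lem:frame} completes the proof of Eq.~\eqref{eq:defect}.

Equations~\eqref{eq:dominate} and~\eqref{eq:defect} give $t_\pm\Gamma_\pm\cR\approx0$. Let $S$ be the restriction of $(z-H)^{-1}J-J(z-\tilde H')^{-1}$ to $\hh$. From now on $c$ may depend on $z$. Then
\[
\|S\|\le c,\qquad (z-H)S=\cR(z-\tilde H')^{-1}\big|_\hh,\qquad G_\lambda(z)-G'_\lambda(z)=j^*S=a_+S+a_-S .
\]
Apply $t_\pm\Gamma_\pm$ to the middle identity, insert the formula for $t_\pm$ from Lemma~\ref{lem:EL}, and integrate against a complex $\phi\in L^2([1,2])$. The result is
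\begin{equation}\label{eq:tested}
\|a_\pm g^\pm_\phi(\Lambda_\pm)S\|\le c\,\|\phi\|\,\delta^{-1}\lambda^{-1/8}=c\,\|\phi\|\,\lambda^{-1/16},\qquad
g^\pm_\phi(\epsilon)=\int_1^2\phi(\omega)\frac{z\mp\epsilon}{\omega+\epsilon}\dd\omega .
\end{equation}

For each sign, the functions $g^\pm_\phi$ are dense in $C([0,\infty])$. To see this, let a complex measure $\rho$ annihilate all of them. Put $\mathrm d\rho'=\frac{z\mp\epsilon}{1+\epsilon}\dd\rho$ and $\xi=1/(1+\epsilon)\in[0,1]$. Then $\int(1+(\omega-1)\xi)^{-1}\dd\rho'=0$ for all $\omega\in[1,2]$. Expanding at $\omega=1$ shows that all moments of $\xi$ vanish, so $\rho'=0$. The factor $\frac{z\mp\epsilon}{1+\epsilon}$ has no zero on $[0,\infty]$, hence $\rho=0$.

Given $\eps>0$, we can therefore choose $\phi$, independently of $\lambda$, with $\sup|1-g_\phi^\pm|\le\eps$. Equation~\eqref{eq:tested} gives $\limsup_{\lambda\to\infty}\|a_\pm S\|\le c\eps$, and $\eps$ was arbitrary.
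\end{proof}

The last lemma prevents the polarization from developing an atom at zero frequency.

\begin{lemma}\label{lem:decay}
For $0<\tau'<\tau$, the polarization of $G_\lambda$ satisfies
\[
\Pi_{rr}(2\tau)^2\le c\sqrt{(1+\tau')/\tau}+c\sqrt{\Pi_{rr}(2\tau')-\Pi_{rr}(2\tau)} .
\]
\end{lemma}

\begin{proof}
Let $u_\tau=e^{-\tau\Delta}\ell_r\in\cP$, so that $\|u_\tau\|^2=\Pi_{rr}(2\tau)$. Since $n_-\le Q_-+\Lambda_-/\lambda\le c$, Eq.~\eqref{eq:schmidt} gives $\ip{u_\tau}{nu_\tau}\le c$. As $C^{-1}\le4n+2$, the Cauchy--Schwarz inequality yields
\[
\|u_\tau\|^4\le\ip{u_\tau}{C^{-1}u_\tau}\ip{u_\tau}{Cu_\tau}\le c\,\ip{u_\tau}{Cu_\tau}.
\]
By Eq.~\eqref{eq:riccati},
\[
\|\Delta^{1/2}Cu_\tau\|^2+2\ip{\ell_r}{Cu_\tau}^2\le\ip{u_\tau}{\Delta u_\tau}\le c/\tau .
\]
Write $u_\tau=\ell_r-(\ell_r-u_{\tau'})-(u_{\tau'}-u_\tau)$ and pair each term with $Cu_\tau$. The first pairing is at most $c/\sqrt\tau$ in modulus. For the second, use $\|\Delta^{-1/2}(\ell_r-u_{\tau'})\|^2\le c\tau'$. For the third, use $\|u_{\tau'}-u_\tau\|^2\le\|u_{\tau'}\|^2-\|u_\tau\|^2$ and $C\le1$ on $\cP$.
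\end{proof}

\begin{theorem}\label{th:lower}
There is a $GW$ solution $G$ with multiplier in $\cV$ such that $\gamma_G\in\cA$ and $E[G]\le e$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounds}, the spectral measures of $G_\lambda$ have bounded first moments and the multipliers $w=w_\lambda$ are bounded. Along a sequence $\lambda\to\infty$, the measures therefore converge weakly, without loss of mass, to those of a Green's function $G$, and $w_\lambda\to w\in\cV$. Since $p_\cV(\gamma_{G_\lambda}-\gamma_0)=w_\lambda/\lambda\to0$, we have $\gamma_G\in\cA$.

The quantities $G_\pm(\tau)$, $\Pi(\tau)$ and $\hat\Pi(\nu)$ converge for all $\tau\ge0$ and $\nu>0$. Thus the inequality of Lemma~\ref{lem:decay} holds for $G$. Sending first $\tau$ and then $\tau'$ to infinity gives $\Pi(\tau)\to0$.

The integrand in Eq.~\eqref{eq:B-Sigma} is bounded by $\min\{1,c\nu^{-2}\}$ uniformly in $\lambda$. Hence $B(\tau)$ and $\Sigma_\pm(\tau)$ converge for all $\tau\ge0$. By the continuity theorem for Laplace transforms, $\Sigma(z)$ converges as well. Now
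\[
G'_\lambda(z)^{-1}=z-F(\gamma_{G_\lambda})-w_\lambda-\Sigma_\lambda(z)+O(\delta^2),
\]
where $\Sigma_\lambda$ is the self-energy of $G_\lambda$ and the last term comes from the bath. So Lemma~\ref{lem:dyson} gives Eq.~\eqref{eq:dyson} in the limit. Finally, $E[G_\lambda]\to E[G]$, and Lemma~\ref{lem:EL} and Eq.~\eqref{eq:near} give $E[G_\lambda]\le e+\lambda^{-1}+\delta^2M$.
\end{proof}

\section{Conclusions and outlook}
\label{sec:conclusions}

The two preceding sections supply the two inequalities of the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G$ be a solution with $\gamma_G\in\cA$, and fix $0<s<1$. Take a trial state from Theorem~\ref{th:upper}. If $\eps$ is small enough, then
\[
\gamma_1=\gamma_0-\frac{1-s}{s}(\gamma-\gamma_G)
\]
lies between $0$ and $1$. Lemma~\ref{lem:mix} gives a trial state with density matrix $(1-s)\gamma_G+s\gamma_0\in\cA$ and energy at most $E[G]+\eps+cs$. Letting $\eps\to0$ and then $s\to0$ shows $e\le E[G]$. By Theorem~\ref{th:lower}, some solution with multiplier in $\cV$ attains equality. The first statement is the case $\cV=\R1$, $\gamma_0=N/M$.
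\end{proof}

Write $E_N(h,v)$ for the lowest energy of a $GW$ solution with $N$ particles. It now inherits the familiar properties of a ground-state energy.

\begin{corollary}\label{cor:concave}
The function $E_N$ is jointly concave and Lipschitz continuous in $(h,v)$. It satisfies $E_N\le\EHF(\gamma)$ for every real density matrix of trace $N$. Moreover,
\[
E_N(h,v)=\inf_{0\le\gamma\le1,\ \Tr\gamma=N}\big\{\Tr h\gamma+\mathcal W(\gamma)\big\}
\]
with a functional $\mathcal W$ that does not depend on $h$. Every $0<\gamma<1$ is the density matrix of a $GW$ solution, for a suitable one-body matrix, whose interaction energy is $\mathcal W(\gamma)$.
\end{corollary}

\begin{proof}
The trial states do not depend on $(h,v)$. The energy $\cE$ depends on the $L_r$ only through $v$ and is linear in $(h,v)$, with coefficients bounded uniformly over all trial states. This gives concavity and Lipschitz continuity, and Example~\ref{ex:HF} gives the upper bound. Following Levy's constrained search~\cite{Levy}, let $\mathcal W(\gamma)$ be the infimum of $\cE-\Tr h\gamma$ over trial states with density matrix $\gamma$. The last claim is Theorem~\ref{th:main} with $\gamma_0=\gamma$ and $\cV$ the space of all symmetric matrices.
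\end{proof}

In particular, discontinuities like those observed in partially self-consistent schemes~\cite{Veril} cannot occur in the lowest fully self-consistent total energy, even where several solutions coexist.

The principle also compares different bases. Consider nuclei of total charge $Z_{\rm nuc}$ at fixed positions in $\R^3$. For a subspace $\hh\subset H^1(\R^3;\R^2)$ of finite dimension greater than $N$, let $E_N(\hh)$ be the lowest $GW$ energy computed from the kinetic, nuclear and Coulomb integrals in $\hh$.

\begin{corollary}\label{cor:basis}
If $\hh\subset\hh'$, then $E_N(\hh')\le E_N(\hh)$. The number $E_N^\infty=\inf_\hh E_N(\hh)$ is finite. If $\operatorname{dist}_{H^1}(\phi,\hh_k)\to0$ for every $\phi\in H^1(\R^3;\R^2)$, then $E_N(\hh_k)\to E_N^\infty$.
\end{corollary}

\begin{proof}
Given a trial state for $\hh$, add $\hh'\ominus\hh$ to $\cK_+$. Extend $j$ by the identity, and $P_\pm$ and $n$ by zero. This is a trial state for $\hh'$ with the same particle number and energy, which proves monotonicity. Finiteness is Lemma~\ref{lem:kinetic} below.

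For the last claim, fix $\hh$ and choose orthonormal families in $\hh_k$ that converge in $H^1$ to an orthonormal basis of $\hh$. By Hardy's inequality their one- and two-electron integrals converge. Monotonicity and Corollary~\ref{cor:concave} give $\limsup_kE_N(\hh_k)\le E_N(\hh)$. Now take the infimum over $\hh$.
\end{proof}

We close with the limits of the result and some questions that it raises.

\begin{enumerate}
\item A trial state bounds the lowest $GW$ energy from above. No relation to the exact ground-state energy is claimed. As in Hartree--Fock theory, higher solutions need not be minima. Also, the variables of $\cE$ are auxiliary matrices, while the question in~\cite{NST} is phrased for functionals of $G$ or $\Sigma$. Here $G$ is recovered from the multipliers.

\item We assumed zero temperature and real orbitals. Positive temperature would require an entropy for trial states. Magnetic fields would require complex boson states in place of the matrix $C$.

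\item The proof of Lemma~\ref{lem:dyson} uses little more than Eq.~\eqref{eq:sylvester2}, Lemma~\ref{lem:frame} and norm bounds. This suggests that the constraint~\eqref{eq:constraint} also yields minimum principles for the self-consistent second Born and $T$-matrix approximations. We have not proved this.

\item Bounding $\dim\cK$ gives a decreasing sequence of finite-dimensional minimization problems whose values tend to $E_N$, with no frequency grid and no Dyson iteration. The rate of convergence is open.
\end{enumerate}

\appendix
\section{Kinetic bound for Coulomb systems}
\label{app:bound}

\begin{lemma}\label{lem:kinetic}
In the setting of Corollary~\ref{cor:basis}, take a trial state with $\Tr\gamma=N$ and kinetic energy $T=\Tr(-\frac12\nabla^2)\gamma$. Then
\[
\sum_r\ip{\ell_r}{\theta(n)\ell_r}\le N\sqrt{8T},\qquad \cE\ge-2\big(Z_{\rm nuc}\sqrt N+N\big)^2 .
\]
\end{lemma}

\begin{proof}
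Write $\ell_r=(a_+^*\otimes1)k_r$ with $k_r=(1\otimes a_-^*)L_r$. We have $\theta(n)=\sqrt n\,(\sqrt{1+n}-\sqrt n)$, and the second factor is a contraction. The Cauchy--Schwarz inequality for the trace gives
\[
\sum_r\ip{\ell_r}{\theta(n)\ell_r}\le\big\|(a_+\otimes1)\sqrt n\big\|_2\,\Big\|\sum_r\proj{k_r}\Big\|_2 .
\]
By Eq.~\eqref{eq:constraint}, the square of the first factor is
\[
\Tr a_+n_+a_+^*\le\Tr j^*\Gamma_+(1-jj^*)\Gamma_+j=\Tr\gamma(1-\gamma)\le N .
\]
Since $v$ is the compression of $|x-y|^{-1}$ to $\hh\otimes\hh$, the square of the second factor is
\[
\sum_{r,s}(\Tr\gamma L_rL_s)^2=\Tr(\gamma\otimes\gamma)v^2\le\Tr(\gamma\otimes\gamma)|x-y|^{-2}\le8NT,
\]
by Hardy's inequality $|x|^{-2}\le-4\nabla^2$. This proves the first bound.

The same inequality bounds the nuclear attraction by $Z_{\rm nuc}\sqrt{8NT}$. The direct Coulomb term dominates the exchange term. Hence $\cE\ge T-(Z_{\rm nuc}\sqrt N+N)\sqrt{8T}$, and minimizing over $T$ gives the second bound.
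\end{proof}

\end{document}
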